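\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title[A short proof of uniform regularity for odd solutions]{A short proof of uniform H\"older and Schauder estimates for odd solutions to degenerate or singular problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a<1$, $\rho=(\varepsilon^2+y^2)^{a/2}$, and let $u$ vanish on $\{y=0\}$ and solve
\[
-\dv(\rho A\nabla u)=\rho f+\dv(\rho F).
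\]
Sire, Terracini and Vita obtained $C^{0,\alpha}$ and $C^{1,\alpha}$ bounds, independent of $\varepsilon$, for the quotient of $u$ by a characteristic odd solution. We give a short, self-contained proof. An estimate for an ordinary differential equation and a single Campanato iteration replace the blow-up analysis and the Liouville theorems. We also correct the coefficients of the equation for the quotient when $A$ has mixed entries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Write $z=(x,y)\in\R^n\times\R$, with $n\ge1$, and $\Sigma=\{y=0\}$. Fix $a\in(-\infty,1)$, and for $\varepsilon\in[0,1]$ put $\rho(y)=(\varepsilon^2+y^2)^{a/2}$. This note concerns the behaviour near $\Sigma$ of solutions to
\begin{equation}\label{odd}
\begin{cases}
-\dv(\rho A\nabla u)=\rho f+\dv(\rho F)&\text{in }B_1^+,\\
u=0&\text{on }B_1\cap\Sigma,
\end{cases}
\end{equation}
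which correspond by reflection to solutions that are odd in $y$. The model solution $y^{1-a}$ shows that $u$ need not be Lipschitz continuous when $\varepsilon=0$. Sire, Terracini and Vita \cite{STV2} showed that regularity is recovered, uniformly in $\varepsilon$, after division by a suitable function of this type.

Their proof builds on the theory of even solutions in \cite{STV1}. It argues by contradiction, classifies the blow-up limits of the weights, and excludes each limit by a Liouville theorem. The Liouville theorem for the regularized weight rests on the spectral stability of Hardy type forms, and on an inequality that is partly checked numerically \cite[Lemma B.6]{STV2}. The blow-up method was developed further in \cite{TTV,AFV}.

Direct methods are known for pure powers of $y$. Dong and Phan \cite{DP} estimate solutions of the homogeneous equation by Moser iteration, tangential differentiation and a bootstrap in the normal variable. Building on such estimates, Dong, Jeon and Vita \cite{DJV} and Dong and Jeon \cite{DJ} run Campanato's method for the conormal and the Dirichlet problem. They allow coefficients of Dini mean oscillation. Their proofs use weak type $(1,1)$ bounds, an approximation argument, and separate boundary and interior iterations that are then matched. These works are the closest to ours, but their theorems do not cover the regularized weights.

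\begin{Assumption}[HA]
The matrix $A$ is symmetric and continuous on $\overline{B_1^+}$, satisfies $\lambda_1\mathbb I\le A\le\lambda_2\mathbb I$ with $\lambda_1>0$, and has the form
\[
A=\begin{pmatrix}\tilde A&\mu T\\ \mu T^{t}&\mu\end{pmatrix},\qquad \mu\text{ scalar},\qquad T(x,0)=0.
\]
\end{Assumption}

As in \cite{STV2}, define
\[
\chi(y)=\int_0^y\frac{ds}{\rho(s)},\qquad
v(x,y)=(1-a)\int_0^y\frac{ds}{\rho(s)\mu(x,s)},\qquad
\omega=(1-a)^2\rho\chi^2 .
\]
Put $d=n+3+(-a)^+$ and $L^p_\omega=L^p(B_1^+,\omega\,dz)$. Whenever $\nabla v$ appears, it is assumed to exist as a weak gradient in $B_1^+$. With
\[
b^{\mathbb I}=\frac{\nabla_xv}{v},\qquad b^{\tilde A}=\tilde A\,b^{\mathbb I},\qquad \overline T=\frac{T}{\rho v},
\]
the lower order coefficients of the equation for $u/v$ are
\begin{equation}\label{GV}
\begin{aligned}
G&=\frac{A\nabla v}{v}-\frac{1-a}{\rho v}\,e_y=\bigl(b^{\tilde A}+(1-a)\overline T,\ \mu T\cdot b^{\mathbb I}\bigr),\\
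V&=G\cdot\frac{\nabla v}{v}=\bigl(b^{\tilde A}+2(1-a)\overline T\bigr)\cdot b^{\mathbb I},
\end{aligned}
\end{equation}
and its data are
\[
\overline F=\frac Fv,\qquad \overline g=\frac fv-\overline F\cdot\frac{\nabla v}{v}.
\]

In the statements below, $c$ depends only on $n$, $a$, $\alpha$, $r$, $\Lambda$, $\lambda_1$, $\lambda_2$ and the modulus of continuity of $A$. In the $C^{1,\alpha}$ estimates the latter is replaced by $\|A\|_{C^{0,\alpha}}$. The dependence on $A$ is left implicit in \cite{STV2}. No constant depends on $\varepsilon$.

\begin{Theorem}\label{main}
Let $A$ satisfy (HA), let $u$ be an energy solution to \eqref{odd}, and put $w=u/v$. Let $r,\alpha\in(0,1)$ and $\beta\ge1$.

$1)$ Let $p_1,p_2>d/2$, $p_3,p_4>d$ and
\[
\alpha\le\min\Bigl\{2-\frac d{p_1},\,2-\frac d{p_2},\,1-\frac d{p_3},\,1-\frac d{p_4}\Bigr\}.
\]
If $\|V\|_{L^{p_2}_\omega}+\|G\|_{L^{p_4}_\omega}\le\Lambda$, then
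\[
\|w\|_{C^{0,\alpha}(B_r^+)}\le c\bigl(\|w\|_{L^\beta_\omega}+\|\overline g\|_{L^{p_1}_\omega}+\|\overline F\|_{L^{p_3}_\omega}\bigr).
\]

$2)$ Let $p_1,p_2>d$ and $\alpha\le\min\{1-d/p_1,\,1-d/p_2\}$. Let $A\in C^{0,\alpha}(B_1^+)$ and $\overline F^y=0$ on $\Sigma$. If $\|V\|_{L^{p_2}_\omega}+\|G\|_{C^{0,\alpha}(B_1^+)}\le\Lambda$, then
\[
\|w\|_{C^{1,\alpha}(B_r^+)}\le c\bigl(\|w\|_{L^\beta_\omega}+\|\overline g\|_{L^{p_1}_\omega}+\|\overline F\|_{C^{0,\alpha}(B_1^+)}\bigr).
\]
\end{Theorem}

Both parts follow from one estimate for the auxiliary equation
\begin{equation}\label{aux}
-\dv\bigl(\omega(A\nabla w+Gw+F)\bigr)=\omega\,(b\cdot\nabla w+Vw+f)\qquad\text{in }B_1^+,
\end{equation}
in which $G$, $b$ and $V$ are now arbitrary. Given $k\in\{0,1\}$ and $\alpha\in(0,1)$, put
\[
\gamma=k+\alpha,\qquad p=\frac d{1-\alpha},\qquad q=\frac d{2-\gamma}.
\]
Let $X_0$ be the space of vector fields in $L^p_\omega$. Let $X_1$ be the space of vector fields in $C^{0,\alpha}(B_1^+)$ whose $y$-component vanishes on $\Sigma$.

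\begin{Theorem}\label{even}
Let $A$ satisfy (HA), with $A\in C^{0,\alpha}(B_1^+)$ if $k=1$, and let $\|G\|_{X_k}+\|b\|_{L^p_\omega}+\|V\|_{L^q_\omega}\le\Lambda$. Then, for $r\in(0,1)$, every energy solution to \eqref{aux} satisfies
\[
\|w\|_{C^{k,\alpha}(B_r^+)}\le c\bigl(\|w\|_{L^1_\omega}+\|f\|_{L^q_\omega}+\|F\|_{X_k}\bigr).
\]
The same holds if $\omega$ is replaced by $\rho v^2$ in \eqref{aux}.
\end{Theorem}

This contains \cite[Theorem 1.5]{STV2}. The next statement is \cite[Theorem 1.6]{STV2}.

\begin{Corollary}\label{simple}
Let $T\equiv0$, and let $\mu$ be Lipschitz continuous in case $1)$ and of class $C^{1,\alpha}$ in case $2)$. Then Theorem \ref{main} holds with no assumption on $G$ and $V$, and with $\|\overline g\|_{L^{p_1}_\omega}$ replaced by $\|f/v\|_{L^{p_1}_\omega}+\|F^y/(yv)\|_{L^{p_1}_\omega}$. The constant depends on the corresponding norm of $\mu$.
\end{Corollary}

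\begin{remark}\label{correction}
Theorem \ref{main} is the main result of \cite{STV2}, Theorem 4.4 there, with one correction. Both statements bound the lower order coefficients of the equation for $w$. In \cite[(2.8)]{STV2} these are given as $(H,0)$ and $H\cdot b^{\mathbb I}$, where $H=b^{\tilde A}+\overline T$. They equal $G$ and $V$ when $T\equiv0$. When $T\not\equiv0$, formula (2.6) of \cite{STV2} omits a factor $1-a$ and the term $\partial_y(\rho\mu T\cdot\nabla_xv)$. The statement in terms of $H$ is then false in general; see Appendix \ref{example}.

It can fail only through cancellation in the sum $H$. Indeed, if $\overline T$ obeys the same bound as $H$, then so does $b^{\mathbb I}$, and our hypotheses hold, with $p_2=p_4/2$ in part $1)$. Moreover, Theorem \ref{even} gives the printed estimates, under the printed hypotheses, for every solution of the printed equation (2.8).
\end{remark}

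We take from \cite{STV2} the function $v$, the passage to the quotient, and the absorption of $(v/\chi)^2$ into the matrix. The perturbation scheme is Campanato's \cite{Cam}, in the form with approximating polynomials used by Caffarelli \cite{Caf}. Integrating the frozen equation in $y$ follows \cite{DP}. Three observations make the proof short.
\begin{itemize}
\item We use only bounds on $\omega$ that are invariant under dilations. No limit weight has to be identified, and $\varepsilon$ disappears from the argument.
\item The bootstrap for the frozen equation is run on weighted averages in $y$. It then yields boundedness by itself, with no Moser iteration (Section \ref{sec:frozen}).
\item At a point of height $y_0$, we measure the normal slope of the approximating polynomial in units of $y_0^\alpha$. One iteration then covers boundary and interior scales, for $k=0$ and $k=1$ at once (Section \ref{sec:holder}).
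\end{itemize}
The only regularity theorem used in the proofs of the results above is the interior estimate \cite[Theorem 8.10]{GT}. Combined with Sobolev's embedding, it says the following. A weak solution of $\dv(\mathcal A\nabla h)=0$, with $\mathcal A$ smooth and uniformly elliptic, is smooth, and $\|h\|_{C^2(\Omega')}\le C\|h\|_{H^1(\Omega)}$ for $\Omega'\Subset\Omega$. Here $C$ depends only on the domains, the ellipticity and bounds for finitely many derivatives of $\mathcal A$.

\subsection*{Notations}
We write $B_r^+=B_r\cap\{y>0\}$ and $a^+=\max\{a,0\}$, and $F=(F^x,F^y)$ for vector fields. The letters $C,c$ denote positive constants with the dependence described above, and $X\simeq Y$ means $cY\le X\le CY$. Numbers of statements and formulas in \cite{STV2} refer to the arXiv version.

\section{Functional setting and preliminary results}\label{sec:setting}

Put $\sigma=2-a^+>1$ and $\kappa=2+(-a)^+$, so that $d=n+1+\kappa\ge4$. By Lemma \ref{weights} we have $\omega(1)\simeq1$ and
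\begin{equation}\label{W}
c\Bigl(\frac st\Bigr)^{\kappa}\le\frac{\omega(s)}{\omega(t)}\le C\Bigl(\frac st\Bigr)^{\sigma}\quad(0<s\le t),\qquad
|\omega^{(i)}(y)|\le C_i\,\frac{\omega(y)}{y^{i}}\quad(i\ge1).
\end{equation}
The bounds \eqref{W} persist, with the same constants, if $\omega$ is dilated or multiplied by a constant. Lemmas \ref{HS} and \ref{frozen} use nothing else about $\omega$, so we may rescale freely in their proofs.

For $z_0=(x_0,y_0)$ with $y_0\ge0$, let
\[
Q_t=Q_t(z_0)=\{z:\ |z-z_0|_\infty<t,\ y>0\}.
\]
We call $Q_t$ a \emph{boundary box} if $t\ge y_0$, and an \emph{interior box} if $t\le y_0/2$. Write $\omega(Q)=\int_Q\omega\,dz$ and
\[
\fint_Q\phi=\frac1{\omega(Q)}\int_Q\phi\,\omega\,dz,\qquad
\av{\phi}_{s,t}=\Bigl(\fint_{Q_t}|\phi|^s\Bigr)^{1/s},\qquad
\|\phi\|_t=\av{\phi}_{2,t}+t\av{\nabla\phi}_{2,t}.
\]
By \eqref{W}, $\omega(Q_t)\simeq t^{n+1}\omega(y_0+t)$. Hence
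\begin{equation}\label{vol}
\omega(Q_{\theta t})\ge c\,\theta^d\omega(Q_t)\quad(0<\theta\le1),\qquad
\omega(Q_t)\ge c\,t^d\quad(t,y_0\le1).
\end{equation}

For an open set $\Omega\subset\{y>0\}$, let $H^1(\Omega,\omega)$ be the space of $\phi\in H^1_{\rm loc}(\Omega)$ with $\int_\Omega\omega(\phi^2+|\nabla\phi|^2)<\infty$. Let $H^1_0(\Omega,\omega)$ be the closure of $C_c^\infty(\Omega)$ in it. Put $2^*=2d/(d-2)$.

\begin{Lemma}[Hardy and Sobolev inequalities]\label{HS}
Let $Q_t$ be a boundary or interior box and $\phi\in H^1(Q_t,\omega)$. Then $\av{\phi}_{2^*,t}\le C\|\phi\|_t$. For a boundary box we also have $t\av{\phi/y}_{2,t}\le C\|\phi\|_t$, and $\phi\in H^1_0(Q_t,\omega)$ if $\phi$ vanishes near $\partial Q_t\setminus\Sigma$.
\end{Lemma}

\begin{proof}
On an interior box $\omega\simeq\omega(y_0)$, and the classical Sobolev inequality applies because $d>n+1$. For a boundary box, rescale to $Q=(-1,1)^n\times(0,1)$ and $\omega(1)=1$. Since $\sigma>1$,
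\[
\Phi(y):=\int_0^y\omega(s)s^{-2}\,ds\le C\omega(y)/y .
\]
For almost every $x$, integration by parts and Young's inequality give
\[
\int_\delta^1\frac{\omega\phi^2}{y^2}\,dy\le\Phi(1)\phi(x,1)^2+2\int_\delta^1\Phi|\phi\phi_y|\,dy
\le C\int_0^1\omega(\phi^2+\phi_y^2)\,dy+\frac12\int_\delta^1\frac{\omega\phi^2}{y^2}\,dy .
\]
Absorbing the last term and letting $\delta\to0$ proves Hardy's inequality. It follows that cutting $\phi$ off in $\{y<\delta\}$ produces an error that tends to $0$ in $H^1(Q,\omega)$. This proves the last assertion.

Now tile $Q$ by dyadic cubes $S$ of side $l$ lying in $\{l<y<2l\}$. On each of them $\omega\simeq\omega(l)$, and $\omega(S)\ge cl^d$. The classical Sobolev inequality gives
\[
\Bigl(\int_S\omega|\phi|^{2^*}\Bigr)^{2/2^*}\le C\,l^2\omega(S)^{-2/d}\int_S\omega\Bigl(|\nabla\phi|^2+\frac{\phi^2}{y^2}\Bigr),
\]
and $l^2\omega(S)^{-2/d}\le C$. Sum over $S$, using $2/2^*\le1$ and Hardy's inequality.
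\end{proof}

\subsection{Energy solutions}
An energy solution to \eqref{odd} is a distributional solution in $B_1^+$ that is a limit, in $H^1(B_1^+,\rho)$, of smooth functions vanishing near $\Sigma$.

An energy solution to \eqref{aux} is a distributional solution in $B_1^+$ that belongs to $H^1(B_s^+,\omega)$ for all $s<1$. The conormal condition on $\Sigma$ is automatic. Indeed, under the hypotheses of Theorem \ref{even} we have $b,G,F\in L^d_\omega$ and $V,f\in L^{d/2}_\omega$. By Lemma \ref{HS}, the equation may then be tested with any function in $H^1(B_1^+,\omega)$ that vanishes near $\partial B_1$.

In the setting of Theorem \ref{even}, put
\[
K=\|f\|_{L^q_\omega}+\|F\|_{X_k},\qquad M=\|w\|_{L^1_\omega}+K.
\]

\begin{Lemma}\label{energy}
Every energy solution to \eqref{aux} satisfies $\|w\|_{H^1(B^+_{(1+r)/2},\omega)}\le CM$.
\end{Lemma}

\begin{proof}
Let $p_0=2d/(2-\alpha)$. Then $b,G$ are bounded in $L^{p_0}_\omega$, and $V$ is bounded in $L^{p_0/2}_\omega$. Define $\nu\in(2,2^*)$ and $\tau\in(0,1)$ by
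\[
\frac1\nu+\frac1{p_0}=\frac12,\qquad \frac1\nu=\frac\tau{2^*}+1-\tau ,
\]
and fix an integer $N$ with $N\tau\le N-1$. Take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{(1+r)/2}$. The quantities $X=\|\zeta^N\nabla w\|_{L^2_\omega}$ and $Y=\|\zeta^{N-1}w\|_{L^\nu_\omega}$ are finite by Lemma \ref{HS}.

Testing with $\zeta^{2N}w$ and using H\"older's inequality, we get $X^2\le C(X+Y)(Y+K)$. Hence $X\le C(Y+K)$. Since $\zeta^{N-1}|w|\le|\zeta^Nw|^\tau|w|^{1-\tau}$, H\"older's inequality and Lemma \ref{HS} give
\[
Y\le\|\zeta^Nw\|_{L^{2^*}_\omega}^\tau\|w\|_{L^1_\omega}^{1-\tau}\le C(Y+K)^\tau M^{1-\tau}.
\]
Thus $X+Y\le CM$.
\end{proof}

\subsection{The equation for the quotient}

\begin{Proposition}\label{quotient}
Let $u$ be an energy solution to \eqref{odd}, with $G,\overline F\in L^d_\omega$ and $V,\overline g\in L^{d/2}_\omega$. Then $w=u/v$ is an energy solution to
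\begin{equation}\label{eqw}
-\dv\bigl(\rho v^2(A\nabla w+Gw+\overline F)\bigr)=\rho v^2(\overline g-G\cdot\nabla w-Vw).
\end{equation}
\end{Proposition}

\begin{proof}
For $U\in C_c^\infty(B_1^+)$, the relation $\rho\chi'=1$ gives
\[
\rho|\nabla U|^2=\rho\chi^2|\nabla(U/\chi)|^2+\partial_y(U^2/\chi),
\]
and the last term has integral zero. By density, $\zeta u/\chi\in H^1(B_1^+,\omega)$ for every $\zeta\in C_c^\infty(B_1)$. Since $v\simeq\chi$, Lemma \ref{HS} shows that $w/y\in L^2(B_s^+,\omega)$ and $w\in L^{2^*}(B_s^+,\omega)$ for $s<1$. By \eqref{GV} and Lemma \ref{weights}, $|\nabla v|/v\le C(|G|+1/y)$. Therefore
\[
\int_{B_s^+}\omega|\nabla w|^2\le C\int_{B_s^+}\rho|\nabla u|^2+C\int_{B_s^+}\omega w^2\bigl(|G|^2+y^{-2}\bigr)<\infty .
\]

Let $\phi\in C_c^\infty(B_1^+)$. The functions $\nabla v$, $F$ and $f$ lie in $L^2_{\rm loc}(B_1^+)$, so we may test \eqref{odd} with $v\phi$. By the symmetry of $A$ and \eqref{GV},
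\begin{align*}
\rho A\nabla u\cdot\nabla(v\phi)&=\rho v^2A\nabla w\cdot\nabla\phi+\rho A\nabla v\cdot\nabla(vw\phi)\\
&=\rho v^2\bigl(A\nabla w\cdot\nabla\phi+G\cdot\nabla(w\phi)+Vw\phi\bigr)+(1-a)\partial_y(u\phi).
\end{align*}
The last term has integral zero. Finally, $\rho fv\phi-\rho F\cdot\nabla(v\phi)=\rho v^2(\overline g\phi-\overline F\cdot\nabla\phi)$, and \eqref{eqw} follows.
\end{proof}

\section{The equation with frozen coefficients}\label{sec:frozen}

Put $A_0=A(x_0,0)$ if $Q_t(z_0)$ is a boundary box, and $A_0=A(z_0)$ if it is an interior box. In the first case $A_0=\operatorname{diag}(\tilde A_0,\mu_0)$ is block diagonal, by (HA).

\begin{Lemma}\label{frozen}
Let $Q_t$ be a boundary or interior box, and let $h\in H^1(Q_t,\omega)$ solve $\dv(\omega A_0\nabla h)=0$ in $Q_t$. Then
\[
\sup_{Q_{t/2}}\bigl(|h|+t|\nabla h|+t^2|D^2h|\bigr)\le C\|h\|_t,\qquad
t|\partial_yh(z_0)|\le C\min\Bigl\{1,\frac{y_0}t\Bigr\}\|h\|_t .
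\]
\end{Lemma}

\begin{proof}
Rescale so that $t=1$, $x_0=0$, $\omega(y_0+1)=1$ and $\|h\|_1=1$. On an interior box, \eqref{W} shows that $\omega A_0$ is uniformly elliptic with bounded derivatives of every order. The claim is then the classical interior estimate.

Let $Q_1$ be a boundary box. Then $h$ is smooth in $Q_1$, and
\[
Q_{1/2}\subset Q':=(-\tfrac12,\tfrac12)^n\times(0,Y),\qquad Y=y_0+\tfrac12\in[\tfrac12,\tfrac32].
\]
Let $\psi$ stand for any derivative of $h$ in the variables $x$, including $h$ itself. Constants may depend on its order; only finitely many orders are needed.

\smallskip\noindent{\bf Step 1: tangential derivatives.}
If $\zeta$ is smooth and vanishes near $\partial Q_1\setminus\Sigma$, testing with $\zeta^2h$ gives $\int\omega\zeta^2|\nabla h|^2\le C\int\omega h^2|\nabla\zeta|^2$. Difference quotients in $x$ solve the same equation, so by induction $\|\psi\|_{H^1(Q',\omega)}\le C$. Sobolev's embedding in $x$ on each horizontal slice then gives, for every $x\in(-\frac12,\frac12)^n$,
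\begin{equation}\label{slice}
\int_0^Y\omega\,(\psi^2+\psi_y^2)(x,y)\,dy\le C,\qquad\text{and so}\qquad|\psi(x,Y)|\le C.
\end{equation}
From now on $x$ is fixed.

\smallskip\noindent{\bf Step 2: integration in $y$.}
The equation reads $(\omega\psi_y)_y=-\omega\mathcal L\psi$, where $\mathcal L=\mu_0^{-1}\dv_x(\tilde A_0\nabla_x)$. Its right hand side is integrable on $(0,Y)$ by \eqref{slice}, so $\omega\psi_y$ has a limit at $y=0$. This limit is zero, because $\int_0^Y\omega\psi_y^2<\infty$ while $\int_0^Y\omega^{-1}=\infty$.

Let $m(y)=\int_0^y\omega$. By \eqref{W}, $cy^{\kappa+1}\le m(y)\le Cy\,\omega(y)$. Hence
\begin{equation}\label{ode}
|\psi_y(y)|\le\frac1{\omega(y)}\int_0^y\omega|\mathcal L\psi|\le\frac{Cy}{m(y)}\int_0^y\omega|\mathcal L\psi| .
\end{equation}

\smallskip\noindent{\bf Step 3: a bootstrap on averages.}
For an integer $i\ge0$, consider the statement
\begin{equation}\tag{$P_i$}
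\int_0^y\omega|\psi|\le Cy^{-i}m(y)\qquad\text{for every $\psi$ and all }y\in(0,Y].
\end{equation}
It holds for $i\ge\kappa+1$, by \eqref{slice}. Assume $(P_i)$ for some $i\ge1$ and apply it to $\mathcal L\psi$. Then \eqref{ode} gives $|\psi_y(y)|\le Cy^{1-i}$, and integration from $Y$ gives $|\psi(y)|\le Cy^{1-i}$. For $s<y$, \eqref{ode} also gives
\[
m(s)|\psi_y(s)|\le Cy\int_0^y\omega|\mathcal L\psi|\le Cy^{1-i}m(y).
\]
Since $|\psi(s)|\le|\psi(y)|+\int_s^y|\psi_y|$, Fubini's theorem yields
\[
\int_0^y\omega|\psi|\le m(y)|\psi(y)|+\int_0^ym|\psi_y|\le Cy^{1-i}m(y).
\]
This is $(P_{i-1})$. So $(P_0)$ holds, and \eqref{ode} gives $|\psi_y|\le Cy$ and then $|\psi|\le C$ in $Q'$. The only remaining derivative is $h_{yy}=-\mathcal Lh-(\omega'/\omega)h_y$, which is bounded by \eqref{W}.
\end{proof}

\section{Local uniform bounds in H\"older spaces}\label{sec:holder}

\subsection{Proof of Theorem \ref{even}}
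Fix $z_0\in B_r^+$, so that $0<y_0<1$. Let $R\in(0,1)$, independent of $z_0$, be so small that $Q_R(z_0)\subset B^+_{(1+r)/2}$; it will be decreased once more below. In Steps 1 and 2, $Q_t=Q_t(z_0)$ is a boundary or interior box with $t\le R$. By \eqref{vol},
\begin{equation}\label{Lp}
\av{\phi}_{s,t}\le Ct^{-d/s}\|\phi\|_{L^s_\omega}\qquad(s\ge1).
\end{equation}
For a polynomial $\ell$ of degree at most $k$, define
\[
|\ell|_*=|\ell(z_0)|+|\nabla_x\ell|+y_0^{-\alpha}|\partial_y\ell| .
\]

\smallskip\noindent{\bf Step 1: subtracting a polynomial.}
Put $W=w-\ell$ and $L=K+|\ell|_*$. Then $W$ solves \eqref{aux} with $F$ and $f$ replaced by
\[
F_\ell=F+A\nabla\ell+G\ell,\qquad f_\ell=f+b\cdot\nabla\ell+V\ell .
\]
We claim that
\begin{equation}\label{data}
t^2\Bigl|\fint_{Q_t}(f_\ell\phi-F_\ell\cdot\nabla\phi)\Bigr|\le CLt^\gamma\|\phi\|_t\qquad\text{for }\phi\in H^1_0(Q_t,\omega).
\end{equation}
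We have $\|f_\ell\|_{L^q_\omega}\le CL$, since $\nabla\ell=0$ if $k=0$ and $p=q$ if $k=1$. As $q\ge2$, \eqref{Lp} gives $t^2\av{f_\ell}_{2,t}\le CLt^\gamma$. If $k=0$, it also gives $t\av{F_\ell}_{2,t}\le CLt^\alpha$, and \eqref{data} follows.

Let $k=1$. Then $\|F_\ell\|_{C^{0,\alpha}}\le CL$, so we may replace $F_\ell$ by the constant vector $F_\ell(z_0)$ at the cost of $CLt^{1+\alpha}\|\phi\|_t$. The tangential part of this vector contributes nothing, because $\omega$ does not depend on $x$. Its normal part satisfies
\[
|F_\ell^y(z_0)|\le CLy_0^\alpha,
\]
because $F^y$, $G^y$ and $T$ vanish on $\Sigma$ and $|\partial_y\ell|\le Ly_0^\alpha$. Moreover,
\[
t\Bigl|\fint_{Q_t}\partial_y\phi\Bigr|\le C\min\Bigl\{1,\frac t{y_0}\Bigr\}\|\phi\|_t\le C\Bigl(\frac t{y_0}\Bigr)^\alpha\|\phi\|_t .
\]
The first inequality is clear on a boundary box. On an interior box it follows from $\int\omega\,\partial_y\phi=-\int\omega'\phi$ and $|\omega'|\le C\omega/y_0$. The powers of $y_0$ cancel, and \eqref{data} is proved.

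\smallskip\noindent{\bf Step 2: comparison with the frozen equation.}
For $\phi\in H^1_0(Q_t,\omega)$, Poincar\'e's inequality in the variable $x_1$ gives $\|\phi\|_t\le Ct\av{\nabla\phi}_{2,t}$. So the Lax--Milgram theorem provides a solution $h$ of $\dv(\omega A_0\nabla h)=0$ with $\phi:=W-h\in H^1_0(Q_t,\omega)$. Testing both equations with $\phi$, we find
\begin{align*}
\fint_{Q_t}A_0\nabla\phi\cdot\nabla\phi
={}&\fint_{Q_t}(A_0-A)\nabla W\cdot\nabla\phi+\fint_{Q_t}(f_\ell\phi-F_\ell\cdot\nabla\phi)\\
&+\fint_{Q_t}\bigl(\phi\,b\cdot\nabla W-W\,G\cdot\nabla\phi+VW\phi\bigr).
\end{align*}
By Lemma \ref{HS} and \eqref{Lp}, $t^2$ times the last integral is at most
\[
C\bigl(t\av{b}_{d,t}+t\av{G}_{d,t}+t^2\av{V}_{d/2,t}\bigr)\|W\|_t\|\phi\|_t\le Ct^\alpha\|W\|_t\|\phi\|_t .
\]
Let $\eta(t)=t^\alpha+\sup\{|A(z)-A(z')|:|z-z'|_\infty\le2t\}$. Using \eqref{data}, we obtain
\[
\|\phi\|_t\le C\bigl(\eta(t)\|W\|_t+Lt^\gamma\bigr),\qquad\|h\|_t\le C\bigl(\|W\|_t+Lt^\gamma\bigr).
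\]

Let $P$ be the Taylor polynomial of $h$ of degree $k$ at $z_0$, and let $0<\theta\le1/2$. Lemma \ref{frozen} gives $\|h-P\|_{\theta t}\le C\theta^{k+1}\|h\|_t$, and \eqref{vol} gives $\|\phi\|_{\theta t}\le C\theta^{-d/2}\|\phi\|_t$. Hence
\[
\|W-P\|_{\theta t}\le C\bigl(\theta^{k+1}+\theta^{-d/2}\eta(t)\bigr)\|W\|_t+C\theta^{-d/2}Lt^\gamma .
\]
Since $\gamma<k+1$, we can fix $\theta$, and then $R$, so that the coefficient of $\|W\|_t$ is at most $\theta^\gamma/2$. With $E=t^{-\gamma}\|W\|_t$, we get
\begin{equation}\label{decay}
(\theta t)^{-\gamma}\|W-P\|_{\theta t}\le\tfrac12E+C_1L .
\end{equation}
The two bounds in Lemma \ref{frozen} also give
\begin{equation}\label{incr}
|P|_*\le C\delta(t)(E+L),\qquad
\delta(t)=t^\alpha+\min\Bigl\{\Bigl(\frac t{y_0}\Bigr)^{\alpha},\Bigl(\frac{y_0}t\Bigr)^{1-\alpha}\Bigr\}.
\end{equation}

\smallskip\noindent{\bf Step 3: the iteration.}
Let $t_j=\theta^jy_0$ for $j\in\mathbb Z$. Then $Q_{t_j}$ is a boundary box for $j\le0$ and an interior box for $j\ge1$. Let $j_0$ be the least integer with $t_{j_0}\le R$. Since $0<\alpha<1$,
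\[
\sum_{j\ge j_0}\delta(t_j)\le\sum_{j\ge j_0}t_j^\alpha+\sum_{j\in\mathbb Z}\min\{\theta^{j\alpha},\theta^{-j(1-\alpha)}\}\le C .
\]
Start with $\ell_{j_0}=0$. Put $\ell_{j+1}=\ell_j+P$, where $P$ is given by Step 2 with $t=t_j$ and $\ell=\ell_j$. Let
\[
S_j=\max\bigl\{t_j^{-\gamma}\|w-\ell_j\|_{t_j},\ 2C_1(K+|\ell_j|_*)\bigr\}.
\]
By \eqref{decay} and \eqref{incr}, $S_{j+1}\le(1+C\delta(t_j))S_j$. Since $t_{j_0}>\theta R$, Lemma \ref{energy} gives $S_{j_0}\le CM$. Therefore
\begin{equation}\label{expansion}
\|w-\ell_j\|_{t_j}\le CMt_j^\gamma,\qquad|\ell_j|_*\le CM\qquad\text{for all }j\ge j_0 .
\end{equation}

\smallskip\noindent{\bf Step 4: end of the proof.}
Let $U=w$ if $k=0$ and $U=\nabla w$ if $k=1$, and put $U_{z,t}=\fint_{Q_t(z)}U$. By \eqref{expansion}, $|w|+|U|\le CM$ almost everywhere in $B_r^+$. By \eqref{expansion} and \eqref{vol},
\[
\fint_{Q_t(z)}|U-U_{z,t}|\le CMt^\alpha\qquad\text{for }z\in B_r^+,\ t\le\theta R .
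\]
Using \eqref{vol} again, $|U_{z,t}-U_{z,t/2}|\le CMt^\alpha$. Summing over dyadic radii gives $|U(z)-U_{z,t}|\le CMt^\alpha$ at Lebesgue points. If $z,z'\in B_r^+$ and $t=|z-z'|\le\theta R/2$, then $Q_t(z')\subset Q_{2t}(z)\subset Q_{3t}(z')$. These sets have comparable measures, so $|U_{z',t}-U_{z,2t}|\le CMt^\alpha$. Hence $|U(z)-U(z')|\le CM|z-z'|^\alpha$, which proves the estimate.

Finally, $\rho v^2=\Gamma\omega$ with $\Gamma=(\mathcal M(1/\mu))^2$, where $\mathcal M$ is the average in Lemma \ref{average}. By that lemma, $\Gamma\simeq1$ has a modulus of continuity independent of $\varepsilon$, and $\|\Gamma\|_{C^{0,\alpha}}\le C$ if $k=1$. Multiplying $A,G,F,b,V,f$ by $\Gamma$ thus preserves all the hypotheses. This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{simple}}
Since $\omega(B_1^+)\le C$, H\"older's inequality lets us lower $\beta$ to $1$, $p_1$ and $p_2$ to $q$, and $p_3$ and $p_4$ to $p$. By Proposition \ref{quotient}, $w$ solves \eqref{eqw}. Theorem \ref{main} is then Theorem \ref{even} for the weight $\rho v^2$, once we check in part $2)$ that $G^y=0$ on $\Sigma$.

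By \eqref{GV}, $V=(2G^x-\tilde Ab^{\mathbb I})\cdot b^{\mathbb I}$, so $|b^{\mathbb I}|^2\le C(|G|^2+|V|)$. As $\partial_yv/v\simeq1/y$,
\[
|G^y|/y\le C|V-G^x\cdot b^{\mathbb I}|\le C(|G|^2+|V|)\in L^{p_2}_\omega .
\]
Since $\omega\ge cy^\kappa$ and $p_2>\kappa+1$, the continuous function $G^y$ must vanish on $\Sigma$.

For the corollary, note that $b^{\mathbb I}=\mathcal M(\nabla_x(1/\mu))/\mathcal M(1/\mu)$. This is bounded in case $1)$, and bounded in $C^{0,\alpha}$ in case $2)$ by Lemma \ref{average}. The same is then true of $G=(\tilde Ab^{\mathbb I},0)$ and of $V=\tilde Ab^{\mathbb I}\cdot b^{\mathbb I}$. Also
\[
|\overline g|\le C\bigl(|f/v|+|F^y/(yv)|+|\overline F|\bigr).
\]
It remains to apply Theorem \ref{main} with $q$ in place of $p_1$. \qed

\appendix

\section{Some special functions}

\begin{Lemma}\label{weights}
Uniformly in $\varepsilon\in[0,1]$, we have $\rho\chi\simeq y$, $\omega(1)\simeq1$ and \eqref{W}.
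\end{Lemma}

\begin{proof}
The quantity $y\rho'/\rho=ay^2/(\varepsilon^2+y^2)$ lies in $[-(-a)^+,a^+]$. Since $a<1$,
\[
(y/\rho)'=(1-y\rho'/\rho)\chi'\simeq\chi' .
\]
Both $y/\rho$ and $\chi$ vanish at $0$, so $\chi\simeq y/\rho$ and $\omega\simeq y^2/\rho$. The first part of \eqref{W} follows by integrating $y(\log(y^2/\rho))'=2-y\rho'/\rho\in[\sigma,\kappa]$. For the second part, note that $|(\rho^{\pm1})^{(i)}|\le C_i\rho^{\pm1}y^{-i}$. Hence $|\chi^{(i)}|\le C_i\chi y^{-i}$, and Leibniz's rule applies.
\end{proof}

For H\"older moduli, the next lemma is \cite[Proposition A.3]{STV2}.

\begin{Lemma}\label{average}
If $g$ has a concave modulus of continuity $\eta$ on $\overline{B_1^+}$, then
\[
\mathcal Mg(x,y)=\frac1{\chi(y)}\int_0^yg(x,s)\chi'(s)\,ds
\]
has modulus of continuity $C\eta$ on $B_1^+$, with $C=C(a)$.
\end{Lemma}

\begin{proof}
Since $\mathcal M$ is an average, horizontal increments are bounded by $\eta$, and $|\mathcal Mg(x,y)-g(x,s)|\le\eta(y)$ for $0\le s\le y$. Thus
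\[
|\partial_y\mathcal Mg|=(\chi'/\chi)\,|g-\mathcal Mg|\le C\eta(y)/y,
\]
and $\eta(y)/y$ is nonincreasing. So the increment between heights $y$ and $y+t$ is at most $C\eta(t)$ if $t\le y$. If $t>y$, both values lie within $\eta(2t)\le2\eta(t)$ of $g(x,0)$. Any two points of $B_1^+$ are joined in $B_1^+$ by a horizontal and a vertical segment.
\end{proof}

\section{Necessity of the correction}\label{example}

This example justifies Remark \ref{correction} and is not used elsewhere. Take $n=1$ and $a=0$, so that $\rho\equiv1$. For $0<\alpha<1/2$ and small $\delta>0$, let
\[
v=y(1+\delta|z|^\alpha),\qquad\mu=1/v_y,\qquad\tilde A=1,\qquad T=-v_x .
\]
Then $A$ satisfies (HA), $\|A-\mathbb I\|_{C^{0,\alpha}}\le C\delta$, and $v$ is the characteristic solution of $A$. Moreover $H=b^{\tilde A}+\overline T=0$, while $A\nabla v=(1-\mu v_x^2)e_y$.

Let $\dv(A\nabla u)=0$ in $B_1^+$, with $u=y$ on $\partial B_1^+$. The classical Schauder estimate at a flat boundary \cite[Corollary 8.36]{GT}, applied to $u-y$, gives $\|u-y\|_{C^{1,\alpha}(B_{1/2}^+)}\le C\delta$. In particular $u_y(0)\ne0$. The hypotheses printed in \cite[Theorem 4.4, part 2)]{STV2} hold, and would give $w=u/v\in C^{1,\alpha}(B_{1/2}^+)$.

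However, testing with $v\phi$ as in Proposition \ref{quotient} gives
\[
\int v^2A\nabla w\cdot\nabla\phi=\int\mu v_x^2\,\partial_y(u\phi).
\]
The function $v_x^2$ is homogeneous of degree $2\alpha$ and depends on $y$. Choose $\varphi\in C_c^\infty(\{y>0\})$ with $I:=\int v_x^2\,\partial_y(y\varphi)\ne0$, and take $\phi(z)=\varphi(z/t)$. As $t\to0$, the right hand side equals $t^{2+2\alpha}(u_y(0)I+o(1))$. If $w$ were Lipschitz continuous near $0$, the left hand side would be $O(t^3)$. This is impossible because $2\alpha<1$.

\end{document}
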